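\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\bary}{bar}

\title[Weight insensitivity without classification]{Weight insensitivity of spherical Fano threefolds, without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delcroix showed that a spherical Fano threefold outside the family 2-29 is weighted K-polystable as soon as its weighted Futaki invariant vanishes, for all weights attached to the connected center of a Levi subgroup of the automorphism group.
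We give a short proof, which needs neither the classification of these threefolds nor the computation of their stability invariants.
It examines one extremal vertex of a lattice polygon, and the threefold 2-29 comes out of the argument as the only exception.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a complex Fano manifold and \(T\subset\Aut(X)\) a torus.
A \emph{weight} is a smooth positive function \(g\) on the canonical moment polytope of \(T\).
Each weight defines a class of canonical Kähler metrics, the \(g\)-solitons, and a matching algebraic condition, \(g\)-K-polystability \cite{HL23}.
This condition forces the \(g\)-Futaki invariant to vanish on all one-parameter subgroups of \(\Aut(X)\) commuting with \(T\).
Following \cite{Del24}, we call \(X\) \emph{weight-insensitive K-polystable} with respect to \(T\) if the converse holds for every weight.

Toric and horospherical manifolds have this property, as first seen for Kähler-Ricci solitons in \cite{WZ04,Del20}.
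Linsheng Wang found further examples in the families 2-28 and 3-14 of Mori and Mukai \cite{Wan24}.
Delcroix then proved the following result, where 2-29 denotes the blowup of the quadric threefold \(Q^3\) along a conic.

\begin{thm}[{\cite[Theorem~1.1]{Del24}}]
\label{thm:main}
Let \(X\) be a smooth spherical Fano threefold other than 2-29.
Let \(T\) be the connected center of a Levi subgroup of \(\Aut^0(X)\), or a subtorus of it.
Then \(X\) is weight-insensitive K-polystable with respect to \(T\).
\end{thm}

The proof in \cite{Del24}, the only one we know of, starts from the classification of spherical actions on Fano threefolds by Pasquier, Hofscheier, and Delcroix and Montagard (see \cite{DM23}).
It extracts twelve moment polygons, computes two piecewise polynomial densities for each, and checks signs case by case.

Our aim is to do without both the classification and the computations.
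A dimension count reduces Theorem~\ref{thm:main} to the next statement.
Write
\begin{equation}
\label{eq:quadric}
Q^3=\{x_1^2-x_0x_2=x_3x_4\}\subset\bbP^4,
\end{equation}
let \(\SL_2\) act on \((x_0,x_1,x_2)\) through \(\SO_3\), and let \(t\in\bbG_m\) send \((x_3,x_4)\) to \((tx_3,t^{-1}x_4)\).

\begin{thm}
\label{thm:SL2}
Let \(X\) be a smooth Fano threefold which is spherical under \(\SL_2\times\bbG_m\), with \(\bbG_m\) acting faithfully.
Assume that \(X\) is equivariantly isomorphic neither to \eqref{eq:quadric} nor to its blowup along the conic \(x_3=x_4=0\).
Then \(X\) is weight-insensitive K-polystable with respect to \(\bbG_m\), and with respect to the trivial torus.
\end{thm}

Here is the idea.
We must show that a weighted barycenter of the moment polygon lies in the half-plane \(x>2\).
A horizontal slice \([l,r]\) has its own barycenter in \(x\geq2\) whenever \(r\geq3\) or \(l+r\geq4\), and the vanishing of the Futaki invariant allows an error term that is linear in the height of the slice.
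We obtain such bounds from the vertex of the dual polygon that lies deepest in the valuation cone: smoothness and convexity leave almost no choice for its neighbors.

Like \cite{Del24}, we rely on the general barycenter criterion of \cite{Del20,LLW22}.
Slicing the polygon and correcting by a multiple of the Futaki invariant are ideas from \cite{Del24}.
The local structure theorem is used to restrict the acting group in \cite{DM23}, where the homogeneous spaces of Section~\ref{sec:polygon} also appear.
Lemma~\ref{lem:neighbors} is the relation familiar from toric del Pezzo surfaces (see \cite[Section~2.5]{Ful93}).
Our contribution is the argument of Section~\ref{sec:stability}.
We do not revisit the results of \cite{Del24} on optimal degenerations, log pairs or higher dimensions.

\section{Background on spherical varieties}

\subsection{Combinatorial data}

Let \(G\) be a connected reductive group with Borel subgroup \(B\).
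Let \(X\) be a Fano manifold on which \(G\) acts spherically, that is, with an open \(B\)-orbit \(X^\circ\), and let \(G/H\) be the open \(G\)-orbit.
A general reference is \cite{Kno91}.

The weights of the rational \(B\)-eigenfunctions form a lattice \(M\).
Its rank is the \emph{rank} of \(X\), and is zero exactly when \(G\) is transitive on \(X\).
Set \(N=\Hom(M,\bbZ)\).
The order of vanishing along a \(B\)-stable prime divisor \(D\) defines \(\rho(D)\in N\).
Such a divisor is a \emph{color} if it is not \(G\)-stable.
The \(G\)-invariant valuations form a convex polyhedral cone \(\cV\subset N_\bbR\), whose primitive outer normals in \(M\) are the \emph{spherical roots}.
This cone contains the image of the negative Weyl chamber.
It equals \(N_\bbR\) if and only if \(X\) is \emph{horospherical}, that is, \(H\) contains a maximal unipotent subgroup.

Let \(P\supset B\) be the stabilizer of \(X^\circ\), and let \(\kappa\) be the sum of the roots of its unipotent radical \(P^u\).
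The local structure theorem \cite{BLV86} provides a Levi subgroup \(L\subset P\) and a point \(o\in X^\circ\) fixed by \([L,L]\) such that
\begin{equation}
\label{eq:local}
P^u\times L\cdot o\xrightarrow{\ \sim\ }X^\circ,\qquad \dim L\cdot o=\operatorname{rank}X.
\end{equation}

There is an anticanonical \(B\)-eigensection of weight \(\kappa\), with divisor \(\sum m_DD\), where \(D\) runs over all \(B\)-stable prime divisors and \(m_D>0\).
If each simple root is a spherical root or half of one, then all \(m_D\) equal \(1\).
These facts are due to Brion and Luna, see \cite[Theorems~1.2 and~1.5]{GH15}.
Let \(\Omega\subset N_\bbR\) be the convex hull of the points \(\rho(D)/m_D\).

\begin{thm}[\cite{Bri89,GH15}]
\label{thm:polytope}
The polytope \(\Omega\) has the following properties.
\begin{enumerate}
\item The origin is interior to \(\Omega\), and each vertex outside \(\cV\) comes from a color.
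\item The moment polytope of \(X\) is \(\Delta^+=\{p\in\kappa+M_\bbR\mid v(p-\kappa)\geq-1\text{ for all }v\in\Omega\}\).
\item If the interior of the cone over a facet \(F\) meets \(\cV\), then the vectors \(\rho(D)\) with \(\rho(D)/m_D\in F\) are pairwise distinct and form a basis of \(N\).
\item The \(G\)-variety \(X\) is determined by \(G/H\) and \(\Omega\).
\end{enumerate}
\end{thm}

Items (1) and (4) are contained in \cite[Theorem~1.9]{GH15}.
Item (3) is Brion's criterion for local factoriality \cite[Proposition~3.1]{Bri89}, applied to the colored fan of \(X\), which consists of cones over faces of \(\Omega\).

\subsection{The barycenter criterion}

Let \(T\) be a central torus in the image of \(G\) in \(\Aut(X)\).
A weight \(g\) for \(T\) becomes a function on \(\Delta^+\) by restriction of characters.
Let \(\bary_g\) be the barycenter of \(\Delta^+\) for the measure \(g(p)\prod_\beta\langle\beta^\vee,p\rangle\,dp\), where \(\beta\) runs over the roots of \(P^u\).

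\begin{thm}[{\cite{Del20}, \cite[Theorem~1.3, Remark~1.4 and Section~5]{LLW22}}]
\label{thm:criterion}
The manifold \(X\) is \(g\)-K-polystable if and only if the function \(\xi\mapsto\xi(\bary_g-\kappa)\) is zero on \(\cV\cap-\cV\) and negative on the rest of \(\cV\).
The space \(\cV\cap-\cV\) is spanned by the one-parameter subgroups of \(\Aut(X)\) commuting with \(G\), and on it this function is the \(g\)-Futaki invariant, up to a nonzero factor.
\end{thm}

In particular, \(X\) is weight-insensitive K-polystable with respect to \(T\) if it is horospherical, for instance if \(G\) is a torus or is transitive.

\section{Proof for spherical Fano threefolds}

\subsection{Reduction to \texorpdfstring{\(\SL_2\times\bbG_m\)}{SL2 x Gm}}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:SL2}.
Let \(G\) be the given Levi subgroup of \(\Aut^0(X)\).
It contains a conjugate of every connected reductive subgroup \cite{Mos56}, so it acts spherically.
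If \(G\) has rank three, then \(X\) is toric under a maximal torus, which contains \(T\), and we are done.
We are also done if \(G\) is transitive, which covers \(X=Q^3\).
In the remaining cases \(X\) is neither \(Q^3\) nor 2-29, so it suffices to find a subgroup isogenous to \(\SL_2\times\bbG_m\) which acts spherically and has \(T\) in its center.

Since \(G\) has rank at most two and \(\dim B\geq3\), either \(G\) is itself such a subgroup, or \(G\) is semisimple of rank two and \(T\) is trivial.
In the second case we use \eqref{eq:local}.
As \(X\) has positive rank, \(\dim P^u\leq2\).
No simple factor of \(G\) lies in \(L\), for it would fix \(o\) and, being normal, act trivially on \(X\).
This leaves two possibilities.
\begin{itemize}
\item \(G\) has type \(A_2\), and \(P^u\) is the standard representation of \([L,L]\simeq\SL_2\).
A Borel subgroup of \([L,L]\) has an open orbit in \(P^u\), and the connected center of \(L\) is transitive on \(L\cdot o\).
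So \(L\) is a subgroup as required.
\item \(G\) has type \(A_1\times A_1\), \(L\) is a maximal torus, and \(P^u=U_1U_2\) is a product of two root groups.
The stabilizer of \(o\) in \(L\) has dimension one, so it has an open orbit in one of them, say \(U_2\).
Then \(U_1L\) has an open orbit in \(X\), and we take the subgroup generated by \(L\) and the first simple factor. \qed
\end{itemize}

\subsection{The moment polygon and its dual}
\label{sec:polygon}

From now on, \(G=\SL_2\times\bbG_m\) acts spherically on a smooth Fano threefold \(X\), with \(\bbG_m\) acting faithfully.
We may assume that \(X\) is not horospherical.
Since \(H\cap\bbG_m\) is trivial, \(H\) is the graph of a character \(\varepsilon\) of a one-dimensional subgroup \(H'\subset\SL_2\), whose identity component is not unipotent.
Up to conjugacy, \(H'\) is thus the diagonal torus \(A\) or its normalizer.
Set \(n=[H':A]\in\{1,2\}\).

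Let \(B\) be upper triangular, with positive root \(\alpha\), and let \(\chi\) be the identity character of \(\bbG_m\).
We write \((x,y)\) for the weight \(x\frac{\alpha}{2}+y\chi\), and view \(x\) and \(y\) as linear forms.
If \((a,b)\) is the bottom row of \(\SL_2\) and \(t\) the coordinate on \(\bbG_m\), then the \(B\)-eigenfunctions on \(G/H\) are, up to scalars, the right \(H\)-invariant monomials \(a^ib^jt^{-y}\).
Such a monomial has weight \((i+j,y)\).
\begin{itemize}
\item If \(n=1\), then \(\varepsilon(\operatorname{diag}(s,s^{-1}))=s^c\), with an integer \(c\geq0\) after conjugation.
Invariance means \(i-j=cy\).
There are two colors, \(a=0\) and \(b=0\).
\item If \(n=2\), then \(\varepsilon\) is trivial on \(A=[H',H']\) and is a sign \(\eta\) on \(H'\setminus A\).
Invariance means \(i=j\) and \((-1)^i=\eta^y\).
There is one color, \(ab=0\), and we set \(c=0\).
\end{itemize}
In both cases \(M\) has rank two, \(y\) is primitive in \(N\), and \(n\alpha\) is primitive in \(M\).
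The images of the colors are the exponents \(i\) and \(j\), that is,
\[ \rho_\pm=\tfrac12(x\pm cy). \]
We write \(\rho=x/2\) for both when \(c=0\).

Define the \emph{depth} of \(v\in N_\bbR\) by \(d(v)=-v(n\alpha)\).
Then \(d:N\to\bbZ\) is onto, with kernel \(\bbZ y\), and \(d(\rho_\pm)=-n\).
The cone \(\cV\) contains the half-plane \(d\geq0\) and is not the whole plane, so it equals this half-plane.
Hence \(n\alpha\) is the spherical root and all \(m_D\) equal \(1\).
Call a vertex of \(\Omega\) \emph{deep} if its depth is positive.
By convexity, the deep vertices are consecutive.
Theorem~\ref{thm:polytope} gives:
\begin{itemize}
\item[(A)] a vertex of negative depth is one of \(\rho_\pm\);
\item[(B)] if an edge has a deep endpoint, then its endpoints form a basis of \(N\), and neither is the image of two different colors.
\end{itemize}

\begin{lem}
\label{lem:neighbors}
Let \(v\) be a vertex with neighbors \(v'\) and \(v''\).
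If \(v\) is deep, or if both neighbors are, then \(v'+v''=qv\) for an integer \(q\leq1\).
\end{lem}

\begin{proof}
By (B), and since \(0\) is interior, \(\det(v,v')=-\det(v,v'')=\pm1\).
Thus \(v'+v''=qv\) with \(q\in\bbZ\).
Applying a linear form which equals \(1\) at \(v\) and is less than \(1\) on the rest of \(\Omega\), we get \(q<2\).
\end{proof}

Finally, \(\kappa=\alpha=(2,0)\), and the inequalities \(\rho_\pm(p-\kappa)\geq-1\) read \(x\geq c|y|\).
Therefore
\[ \Delta^+=\{(x,y)\mid y\in I,\ l(y)\leq x\leq r(y)\},\qquad l(y)=c|y|, \]
where \(I\) is an interval with \(0\) in its interior, and \(r\) is the smallest of the upper bounds imposed by the deep vertices.

\subsection{Weighted K-stability}
\label{sec:stability}

We now prove Theorem~\ref{thm:SL2}.
Let \(g=g(y)\) be a weight, constant if the torus is trivial, whose Futaki invariant vanishes.
By Theorem~\ref{thm:criterion}, the barycenter of \(\Delta^+\) for \(g(y)\,x\,dx\,dy\) satisfies \(y(\bary_g)=0\), and we must show that \(x(\bary_g)>2\).

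For \(y\) interior to \(I\), the mean of \(x\) on the slice \([l,r]\) for the measure \(x\,dx\) is
\begin{equation}
\label{eq:mean}
\bar x(y)=\frac{2r}{3}+\frac{2l^2}{3(l+r)}=\frac{l+r}{2}+\frac{(r-l)^2}{6(l+r)}.
\end{equation}
In particular \(\bar x\geq 2r/3\) and \(\bar x\geq(l+r)/2\).
The point \(\bary_g\) is an average of the points \((\bar x(y),y)\) with positive density.
So it is enough to find \(\lambda\in\bbR\) such that
\begin{equation}
\label{eq:goal}
\bar x(y)\geq2+\lambda y\quad\text{for all }y,\text{ with strict inequality somewhere.}\tag{\(*\)}
\end{equation}

Call \(\Omega\) \emph{exceptional} if \(n=2\) and its vertices are, in cyclic order, either \(\rho,e_+,e_-\) or \(\rho,e_+,-\rho,e_-\), with \(e_\pm\) of depth one.
We prove \eqref{eq:goal} when \(\Omega\) is not exceptional, and identify the exceptions in Section~\ref{sec:exceptions}.
Let \(k\geq1\) be the largest depth of a vertex.

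\subsubsection{The case \(k=1\)}

The deep vertices lie on a supporting line, so there are at most two.
If there are two, they form a basis, hence differ by \(\pm y\).
A deep vertex \(-\frac{x}{2n}+sy\) imposes \(x\leq2+2n+2nsy\).
Thus, for some \(\mu\in\bbR\),
\begin{equation}
\label{eq:r}
r(y)\geq2+2n-n|y|+\mu y.
\end{equation}
This already gives \(\bar x(0)\geq8/3\), hence the strictness in \eqref{eq:goal}.
If \(c\geq1\), then \(n=1\) and \(l+r\geq4+\mu y\), and \eqref{eq:goal} follows.

Suppose that \(c=0\).
At either end of the chain of deep vertices, let \(v\) be the last deep vertex and \(w\) the next vertex.
By (A) and (B), either \(d(w)=0\), or \(w=\rho\) and \(n=2\).
Accordingly, \(w\) or \(w+2v\) is primitive of depth zero.
This vector is \(y\) at one end and \(-y\) at the other, because \(\det(v,w)\) has opposite signs at the two ends.
On \(\Delta^+-\kappa\) we have \(w\geq-1\) and \(w+2v\geq-3\), so each end of the chain bounds one end of \(I\).
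\begin{itemize}
\item If \(n=1\), then \(I\subset[-1,1]\), and \eqref{eq:r} gives \(r\geq3+\mu y\).
\item If \(n=2\), then \(w=\rho\) at one end at most, since \(\Omega\) is not exceptional.
Up to the sign of \(y\), we get \(I\subset[-1,3]\).
There \(6-2|y|\geq3-y\), and \eqref{eq:r} gives \(r\geq3+(\mu-1)y\).
\end{itemize}
In both cases \eqref{eq:goal} follows from \(\bar x\geq2r/3\).

\subsubsection{The case \(k\geq2\)}

Let \(v\) be a vertex of depth \(k\), and \(w\) either of its neighbors.
As \((v,w)\) is a basis, \(d(w)\) is prime to \(k\).
So \(w\) is one of \(\rho_\pm\), or \(0<d(w)<k\).
In the latter case, let \(z\) be the vertex after \(w\), and write \(v+z=qw\) with \(q\leq1\) by Lemma~\ref{lem:neighbors}.
Then \(d(z)\leq d(w)-k<0\), so \(z\) is one of \(\rho_\pm\), and \(q\,d(w)=k-n\geq0\).
Hence either \(q=1\) and \(w=v+z\), or \(q=0\), \(k=n=2\) and \(v=-\rho\).

If \(v=-\rho\), then \(\rho\) is not a neighbor of \(v\).
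Both neighbors then have depth one and are followed by \(\rho\), so \(\Omega\) is exceptional, contrary to our assumption.

Therefore each neighbor \(w\) of \(v\) equals \(z\) or \(v+z\), where \(z\in\{\rho_+,\rho_-\}\) is the first vertex on that side which is not deep.
Now \(\det(v,z)=\det(v,w)\) is \(1\) on one side and \(-1\) on the other.
It follows that \(\rho_+\neq\rho_-\), so that \(n=1\) and \(c\geq1\), and that \(x=\rho_++\rho_-\) lies in \(\bbZ v\).
Since \(d(x)=-2\), this forces \(v=-x\).
The other deep vertices are among \(v+\rho_\pm=-\rho_\mp\), and so
\[ r(y)\geq\min(3,\,4-c|y|). \]
Each slice thus satisfies \(r\geq3\) or \(l+r\geq4\).
By \eqref{eq:mean}, \(\bar x(y)\geq2\), strictly for \(y\neq0\).
This is \eqref{eq:goal} with \(\lambda=0\).

\subsection{The quadric threefold and the threefold 2-29}
\label{sec:exceptions}

Suppose that \(\Omega\) is exceptional.
By (B), \(\rho\) is primitive, so the exponent \(i\) takes odd values and \(\eta=-1\).
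This determines \(G/H\).
Lemma~\ref{lem:neighbors} at the vertex \(\rho\) and a comparison of depths give \(e_++e_-=-\rho\).
Then \((e_+,e_-)\) is a basis, so \(e_+-e_-=\pm y\), and the two vertices are \(\frac12(-\rho\pm y)\).
By Theorem~\ref{thm:polytope}(4), there is at most one \(G\)-variety with an exceptional triangle, and at most one with an exceptional quadrilateral.

On the quadric \eqref{eq:quadric}, the point \([0:1:0:1:1]\) has orbit \(\{x_3x_4\neq0\}\), and its stabilizer is the group \(H\) with \(n=2\) and \(\eta=-1\).
The \(G\)-stable prime divisors are \(x_3=0\) and \(x_4=0\).
Taking \(x_0\) to be the highest weight coordinate, the function \(x_0^2/(x_3x_4)\) has weight \(2\alpha\), so both divisors have depth one.
Thus \(\Omega\) is the exceptional triangle.
Blowing up the conic \(x_3=x_4=0\) gives the Fano threefold 2-29 and adds the point \(e_++e_-=-\rho\), which yields the exceptional quadrilateral.
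These are the two varieties excluded in Theorem~\ref{thm:SL2}.
The proofs of Theorems~\ref{thm:SL2} and~\ref{thm:main} are complete. \qed

\begin{rem}
Both exceptions are genuine, by \cite[Theorem~1.2]{Del24}.
The reason is visible here.
For both polygons, \(I=[-3,3]\) and \(\bar x(y)=4-\frac43|y|\) when \(|y|\geq1\).
An even weight concentrated near \(\pm3\) therefore has \(y(\bary_g)=0\) and \(x(\bary_g)<2\).
\end{rem}

\end{document}
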